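# The exact rate of smoothing for the homogeneous Boltzmann equation with Debye–Yukawa interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact rate at which the homogeneous Boltzmann equation for Maxwellian molecules with a logarithmic angular singularity creates regularity. The smoothing estimate holds for every initial probability measure that has a moment of some positive order and is not a Dirac mass. It is uniform for all times, and its rate depends only on the kernel. Under a mild tail condition we prove a matching backward estimate, so the regularity index of every such solution is exactly affine in time. For inverse-power kernels, the same method gives optimal Gevrey smoothing in the full range of singularities.

## 1. Introduction

### 1.1 Setting

Let $d\ge2$, and let the collision kernel $b(\cos\theta)\ge0$ be supported in $0<\theta\le\pi/2$. We describe $\sigma\in\mathbb S^{d-1}$ by its polar angle $\theta$ and its azimuth $\omega\in\mathbb S^{d-2}$, and put
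$$dm=b(\cos\theta)\,d\sigma=k(\theta)\,d\theta\,d\omega,\qquad k(\theta)=|\mathbb S^{d-2}|\sin^{d-2}\theta\;b(\cos\theta).$$
Here $d\omega$ has mass one and $|\mathbb S^0|=2$. We always integrate in $\omega$ first. Throughout, for some $p\in(0,2)$,
$$\int k(\theta)\,d\theta=\infty,\qquad \int\theta^pk(\theta)\,d\theta<\infty. \tag{K}$$

A *solution* is a weakly continuous family $(f_t)_{t\ge0}$ of probability measures on $\mathbb R^d$, with $\int|v|^pdf_t$ locally bounded, such that
$$\int\phi\,df_t-\int\phi\,df_0=\int_0^t\!\iint\!\int\big(\phi(v')-\phi(v)\big)\,dm\,df_{t'}(v)\,df_{t'}(v_*)\,dt' \tag{1}$$
for all $\phi\in C_b^2$. Here $v'=\frac12(v+v_*+|v-v_*|\sigma)$, and $\theta$ is measured from $v-v_*$. The weak solutions of [1, 2] with mass one are solutions in this sense, by symmetrisation and approximation of test functions. Other masses only rescale time.

We write $\hat g(\xi)=\int e^{-i\xi\cdot v}dg(v)$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. The factor $2\pi$ in the Fourier convention of [1] does not affect our statements.

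The *Debye–Yukawa* kernels are those with
$$\sin^{d-2}\theta\;b(\cos\theta)\sim\kappa\,\theta^{-1}(\log\theta^{-1})^\mu\quad(\theta\to0),\qquad\kappa>0,\ \mu>-1. \tag{DY}$$
For them $p$ can be arbitrarily small. We set
$$q=\mu+1,\qquad \beta_*=\frac{\kappa\,|\mathbb S^{d-2}|}{\mu+1}.$$

### 1.2 Previous results

Assume (DY) with $\mu>0$, and let $f_0\in L^1_2\cap L\log L$. Morimoto, Ukai, Xu and Yang [3] proved that $f_t\in H^\infty$ for $t>0$. Barbaroux, Hundertmark, Ried and Vugalter [1] proved that for each $T$ there are $\beta,M>0$ with
$$\sup_\xi e^{\beta t(\log\langle\xi\rangle)^q}|\hat f_t(\xi)|\le M,\qquad e^{\beta t(\log\langle D\rangle)^q}f_t\in L^2\qquad(0<t\le T). \tag{2}$$
Their $\beta$ is small, depends on $f_0$, and tends to $0$ as $T\to\infty$. Their time-uniform version has $\min(t,1)$ in place of $t$.

For measure data in $d=3$, Li [4] proved existence, uniqueness and conditional $H^\infty$ smoothing. Recently Tu and Wang [5] proved $H^\infty$ smoothing, for $d=3$ and $\mu>0$, for every non-Dirac datum with a moment of positive order. Glangetas and Li [6] obtained finer results for the linearised equation and for small radial perturbations of equilibrium.

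For inverse-power kernels, $k(\theta)\sim\kappa\theta^{-1-2\nu}$ with $0<\nu<1$, Morimoto and Yang [7] proved $H^\infty$ smoothing for non-Dirac measure data. The conjectured Gevrey regularity $G^{1/(2\nu)}$ was proved in [2] for $f_0\in L^1_2\cap L\log L$ and $\nu\le\log_2(9/5)\approx0.848$. For larger $\nu$, that paper needs moments whose order tends to infinity as $\nu\to1$. Gevrey smoothing for data in $L^1_{2+2\nu}\cap L\log L$ is also studied in [8].

### 1.3 New results

In all statements, $(f_t)$ is a solution and **$f_0$ is not a Dirac mass**. We assume no density, finite energy or finite entropy.

**Theorem 1 (smoothing for all times).** Assume (DY). For every $\beta\in(0,\beta_*)$ there are $M,c>0$ such that
$$|\hat f_t(\xi)|\le M\Big(e^{-c|\xi|^2}+e^{-\beta t(\log\langle\xi\rangle)^q}\Big)\qquad\text{for all }t\ge0,\ \xi\in\mathbb R^d.$$

The Gaussian term is necessary because Maxwellians are stationary.

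Define the *regularity index* of a probability measure $g$ by
$$\tau(g)=\liminf_{|\xi|\to\infty}\frac{-\log|\hat g(\xi)|}{(\log|\xi|)^q}\in[0,\infty].$$

**Theorem 2 (exact law).** Assume (DY). Then $\tau(f_t)\ge\tau(f_0)+\beta_*t$. If moreover
$$\int e^{\Lambda(\log\langle v\rangle)^q}df_0(v)<\infty\quad\text{for every }\Lambda>0, \tag{T}$$
then
$$\tau(f_t)=\tau(f_0)+\beta_*t\qquad\text{for all }t\ge0.$$

Condition (T) is automatic for $\mu<0$. For $\mu=0$ it says that all moments are finite. For $\mu>0$ it is weaker than any stretched-exponential moment.

**Corollary 3.** Assume (DY).

(a) If $\mu>0$, then (2) holds for every $T$ and every $\beta\in(0,\beta_*)$.

(b) If $\mu>0$, (T) holds and $f_0\notin H^\infty$, then both assertions in (2) fail at every $t>0$, for every $\beta>\beta_*$.

(c) If $\mu\le0$, (T) holds and $\tau(f_0)<\infty$, then $f_t\notin H^\infty$ for every $t$.

For a general kernel put
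$$P(s)=\int\min\{1,s\sin^2(\theta/2)\}\,dm.$$

**Theorem 4 (general kernels).** Assume only (K). For each $t_0>0$ there is $c>0$ such that
$$|\hat f_t(\xi)|\le e^{-cP(|\xi|^2)}\qquad(t\ge t_0,\ \xi\in\mathbb R^d). \tag{3}$$
If $\limsup_{s\to\infty}P(2s)/P(s)<2$, the right side can be replaced by $\exp(-c\min\{|\xi|^2,\,tP(|\xi|^2)\})$.

For inverse-power kernels, $P(|\xi|^2)\asymp|\xi|^{2\nu}$ at infinity. Theorem 4 therefore gives $f_t\in G^{1/(2\nu)}$ for all $\nu\in(0,1)$, assuming only a moment of order $p>2\nu$. This removes the extra moments in [2] for $d\ge2$. The weight $P$ is optimal for every kernel; see the remark ending Section 4.

We make no claim about the endpoint $\beta=\beta_*$, the necessity of (T), or velocity-dependent kernels.

**Method and credit.** We replace weighted $L^2$ estimates by pointwise barriers for $|\hat f_t|$, run both forward and backward in time. Comparison arguments for the Fourier-transformed equation [9] appear in [10], and propagation of concave exponential weights is due to [11]. From [1, 2] we take two ideas: the equation closes on balls in frequency, and the decay of $\hat f(\xi^-)$ can absorb the variation of the weight. The quantity $\mathcal D$ below comes from [12].

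## 2. Preliminaries

Write
$$\varphi(t,\xi)=\hat f_t(\xi),\qquad u=|\varphi|\le1,\qquad s=|\xi|^2,\qquad y=\sin^2(\theta/2)\in(0,\tfrac12].$$
Let $\xi^\pm=\frac12(\xi\pm|\xi|\sigma)$, with $\theta$ now measured from $\xi$. Then
$$\xi^++\xi^-=\xi,\qquad|\xi^-|^2=ys,\qquad|\xi^+|^2=(1-y)s.$$
Superscripts $\pm$ denote evaluation at $\xi^\pm$. Statements "for large $s$" are uniform in the direction of $\xi$ and on the time interval considered.

We have $|v'-v|^2=y|v-v_*|^2$, and the $\omega$-average of $v'-v$ is $-y(v-v_*)$. By Taylor's formula, the $\omega$-average of $\phi(v')-\phi(v)$ is at most
$$C\min\{1,y\langle v-v_*\rangle^2\}\le Cy^{p/2}\langle v-v_*\rangle^p$$
in modulus. Bobylev's identity [9] and dominated convergence now show that the jointly continuous function $\varphi$ is $C^1$ in $t$, with
$$\partial_t\varphi=\int(\varphi^+\varphi^--\varphi)\,dm. \tag{4}$$
Consequently, wherever $u>0$,
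$$\frac{\partial_tu}{u}\le\int(X-1)\,dm,\qquad X:=\frac{u^+u^-}{u}. \tag{5}$$
We also put
$$\mathcal D(t,\xi)=\int(1-u^-)\,dm.$$
This is finite because $1-u(t,\eta)\le C|\eta|^p$.

### Weights

A *weight* is a continuous, nondecreasing, concave function $h$ on $[0,\infty)$ with $h(0)=0$. Since $h(s)/s$ is nonincreasing, $h$ is subadditive and
$$h(s)-h((1-y)s)\le y\,h(s). \tag{6}$$

By (K), $P$ is a weight with $P(s)\le Cs$. Moreover $P(s)\to\infty$ and $P(s)=o(s)$ as $s\to\infty$. Clearly $m(y\ge1/s)\le P(s)$. Under (DY), direct integration gives
$$\int_{y\le\varepsilon}y^\ell\,dm=O\big(\varepsilon^\ell(\log\varepsilon^{-1})^\mu\big)\qquad(\ell>0,\ \varepsilon\to0), \tag{7}$$
$$P(s)\sim m(y\ge1/s)\sim\beta_*(\tfrac12\log s)^q=\beta_*(\log|\xi|)^q. \tag{8}$$
In particular, for fixed $\alpha>0$,
$$P(s^\alpha)\sim m(y\ge s^{-\alpha})\sim\alpha^qP(s). \tag{9}$$

### The contact principle

Let $U>0$ be continuous on $[t_0,T]\times\mathbb R^d$ and $C^1$ in $t$, and let $r\ge0$. Suppose that $u\le U$ whenever $|\xi|<r$, and that $u<U$ for $t=t_0$, $|\xi|\ge r$.

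Then either $u\le U$ everywhere, or there is a *contact point* $(t,\xi)$ with $t>t_0$ and $|\xi|\ge r$ at which
$$u=U,\qquad\partial_tu\ge\partial_tU,\qquad u(t,\eta)\le U(t,\eta)\ \text{ for all }|\eta|\le|\xi|.$$
Indeed, if $u>U$ at a point with $|\xi|=R$, take the first time at which $u=U$ somewhere in the compact set $r\le|\xi|\le R$.

The same principle holds backward from $t=T$. In that case $\partial_tu\le\partial_tU$ at a contact point.

### Two lemmas

The first is a classical argument of Cramér.

**Lemma 5.** Let $g$ be a probability measure. If $\hat g\to0$ at infinity, then $|\hat g|\le e^{-c\min(1,s)}$ for some $c>0$. If $|\hat g|\le Ce^{-aP(s)}$ with $a>0$, then $|\hat g|\le e^{-cP(s)}$ for some $c>0$.

*Proof.* Since $|\hat g|^2$ is a real characteristic function,
$$1-|\hat g(2\xi)|^2\le4(1-|\hat g(\xi)|^2).$$
Choose $R$ with $|\hat g|^2\le\frac12$ for $|\xi|\ge R$. For $0<|\xi|<R$, double $\xi$ until its length lies in $[R,2R)$. This gives $1-|\hat g(\xi)|^2\ge s/(8R^2)$, which proves the first claim.

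For the second, use the first claim for bounded $s$, and $Ce^{-aP}\le e^{-aP/2}$ for large $s$. ∎

The next lemma is a version of the propagation result of [11].

**Lemma 6.** Let $h$ be a weight with $h(s)\le Cs$. If $u\le e^{-h(s)}$ at time $t_0$, then the same holds for all $t\ge t_0$.

*Proof.* Fix $L>\int y^{p/2}dm$ and $\varepsilon>0$. Let
$$U=e^{-h(s)}+\varepsilon e^{Lt}|\xi|^p.$$
Since $p<2$, we have $U\ge1$ near $\xi=0$, so the contact principle applies with a small $r>0$. At a contact point, $u\le1$ and subadditivity give
$$u^+u^-\le e^{-h(s)}+\varepsilon e^{Lt}(|\xi^+|^p+|\xi^-|^p)\le u+\varepsilon e^{Lt}|\xi|^py^{p/2}.$$
By (5), $\partial_tu<\partial_tU$, a contradiction. Let $\varepsilon\to0$. ∎

## 3. Creation of decay

The following lemma replaces the commutator estimates of the $L^2$ method.

**Lemma 7.**

(a) Let $h$ be a weight and $M>1$. At any contact point of $U=Me^{-th(s)}$, started at $t_0=0$,
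$$t\,h(s)\ge\log M,\qquad \mathcal D(t,\xi)\le h(s)+M\,P\big(t\,h(s)\big).$$

(b) Suppose that $\mathcal D\ge2c_1P(s)$ for $t\in[0,T]$ and large $s$, where $c_1>0$. Then $u\le2e^{-c_1tP(s)}$ on $[0,T']\times\mathbb R^d$ for some $T'\in(0,T]$.

*Proof.* (a) The first inequality follows from $U=u\le1$. Subadditivity and (6) give, respectively,
$$X\le M,\qquad X\le u^-e^{yth(s)}.$$
Hence
$$X-u^-\le X\big(1-e^{-yth(s)}\big)\le M\min\{1,yth(s)\}.$$
By (5),
$$-h(s)\le\partial_tu/u\le-\mathcal D+MP(th(s)).$$

(b) Take $M=2$, $h=c_1P$ and $T'\le\min(1,T)$. A contact point would satisfy
$$c_1P(s)\ge(\log2)/T',\qquad c_1P(s)\le2P(c_1P(s)),$$
the second as soon as $T'$ is small enough for the first to force $s$ to be large. Since $P(x)=o(x)$, these are incompatible for small $T'$. ∎

**Lemma 8.** There is $T_1\in(0,1]$ such that $\mathcal D(t,\xi)\to\infty$ as $s\to\infty$, uniformly on $[0,T_1]$. Under (DY), $\mathcal D\ge cP(s)$ on $[0,T_1]$ for large $s$, with $c>0$.

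*Proof.* Since $f_0$ is not a Dirac mass and $f_t$ is weakly continuous, there are $r,T_1>0$ with
$$(f_t\otimes f_t)\{|v-v_*|>r\}\ge r\qquad(t\le T_1).$$
Write $z=v-v_*$. As in [5], the inequality $2(1-u)\ge1-u^2$ gives
$$2\mathcal D\ge\iint\!\int\big(1-\cos(\xi^-\cdot z)\big)\,dm\,df_t\,df_t. \tag{10}$$

For fixed $z$ and $\omega\perp\xi$, the phase has the form
$$\xi^-\cdot z=\tfrac12\xi\cdot z-R\cos(\theta-\theta_0),\qquad R=\tfrac12\big((z\cdot\xi)^2+s(z\cdot\omega)^2\big)^{1/2}.$$
If $|z|>r$, then $R\ge r|\xi|/4$ for a set of $\omega$ whose measure is bounded below in terms of $d$ alone.

At each point, the first or the second derivative of $\cos(\theta-\theta_0)$ has modulus at least $2^{-1/2}$. For such $z$ and $\omega$, van der Corput's lemma therefore gives
$$\Big|\int_J\cos(\xi^-\cdot z)\,d\theta\Big|\le C_r|\xi|^{-1/2} \tag{11}$$
for $|\xi|\ge1$ and every interval $J\subset(0,\pi/2]$.

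Approximate $k\mathbf 1_{\theta>\varepsilon}$ in $L^1$ by step functions. Then (11) yields, uniformly in these $z$ and $\omega$,
$$\int k(\theta)\big(1-\cos(\xi^-\cdot z)\big)\,d\theta\ge\int_\varepsilon^{\pi/2}k\,d\theta-o(1).$$
Since $\varepsilon$ is arbitrary and $\int k=\infty$, (10) proves the first claim.

Under (DY), use the intervals $J_j=[2^{-j-1},2^{-j}]$ with $j_0\le j\le\frac13\log_2|\xi|$, where $j_0$ is large and fixed. On $J_j$ we have $k\ge c2^jj^\mu$. By (11), $\int_{J_j}(1-\cos(\xi^-\cdot z))\,d\theta\ge2^{-j-2}$ for large $s$. Summing over $j$ gives $\mathcal D\ge c'(\log|\xi|)^q$, and (8) concludes. ∎

**Proof of (3).** Let $t_1=\min(T_1,t_0/2)$ and $L>0$. Apply Lemma 7(a) on $[0,t_1]$ with $M=2$ and $h(s)=\min(\lambda s,L)$. A contact point would satisfy
$$s\ge(\log2)/\lambda,\qquad\mathcal D\le L+2P(L).$$
Lemma 8 excludes this when $\lambda$ is small. Hence $\limsup_{s\to\infty}u(t_1,\xi)\le2e^{-t_1L}$ for every $L$, so $u(t_1,\cdot)$ vanishes at infinity.

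Lemmas 5 and 6 give $u\le e^{-c\min(1,s)}$ for $t\ge t_1$. Thus $\mathcal D\ge(1-e^{-c})P(s)$ for $t\ge t_1$. Lemma 7(b), started at $t_1$, gives $u(t_2,\cdot)\le2e^{-aP}$ for some $a>0$ and $t_2\in(t_1,t_0]$. Lemmas 5 and 6 now yield (3). ∎

## 4. The sharp forward estimate

**Proposition 9.** Let $t_0\ge0$, $a,c_0,\rho>0$ and $\delta\in(0,1)$. Assume that $u\le e^{-c_0P(s)}$ for all $t\ge t_0$ and all $\xi$. Assume also that, for large $s$,
$$u(t_0,\xi)\le e^{-aP(s)},\qquad P(s)\le2(1-\delta)P(s/2), \tag{12}$$
$$\int\big(1-e^{-\delta c_0P(ys)}\big)\,dm\ge\rho P(s). \tag{13}$$
Then there is $c>0$ such that $u\le e^{-\psi}$ for all $t\ge t_0$, where
$$\frac1{\psi(t,s)}=\frac1{cs}+\frac1{A(t)P(s)},\qquad A(t)=a+\rho(t-t_0),\qquad\psi(t,0)=0.$$

*Proof.* Let (12) and (13) hold for $s\ge s_1>0$, and put $c=c_0P(s_1)/s_1$. For $s\le s_1$ we have $\psi\le cs\le c_0P(s)$. For $t=t_0$ and $s\ge s_1$ we have $\psi<aP(s)$. It therefore suffices to exclude a contact point with $s\ge s_1$.

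Fix such a point, suppress $t$, and write
$$x(s')=\frac{cs'}{AP(s')},\qquad\psi(s')=\frac{cs'}{1+x(s')},\qquad\vartheta=\frac{x(s)}{1+x(s)}\in(0,1).$$
Differentiation gives $\partial_t\psi(s)=\vartheta^2\rho P(s)$.

The function $x$ is nondecreasing, so $\psi(s')/s'$ is nonincreasing. By (12),
$$x(ys)\le x(s/2)\le(1-\delta)x(s).$$
Hence
$$\psi(s)-\psi((1-y)s)\le y\psi(s)=\psi(ys)\frac{1+x(ys)}{1+x(s)}\le(1-\delta\vartheta)\psi(ys).$$
Since $u^-\le e^{-\psi(ys)}$, it follows that
$$X\le u^-e^{(1-\delta\vartheta)\psi(ys)}\le(u^-)^{\delta\vartheta}\le e^{-\vartheta\delta c_0P(ys)}.$$
Now use $1-e^{-\vartheta z}\ge\vartheta(1-e^{-z})$, together with (5) and (13):
$$\vartheta^2\rho P(s)\ge-\partial_tu/u\ge\vartheta\rho P(s).$$
This contradicts $0<\vartheta<1$. ∎

We will use the elementary bound
$$\psi\ge\min\{\varepsilon cs,\ (1-\varepsilon)A(t)P(s)\}\qquad(0<\varepsilon<1). \tag{14}$$

**End of the proof of Theorem 4.** Take $a=c_0$ from (3). The hypothesis on $P$ supplies $\delta$. By concavity, (13) holds with $\rho=1-e^{-\delta c_0P(1)}$. Since $A(t)\ge c't$ for $t\ge t_0$, Proposition 9 and (14) give the claim. ∎

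Under (DY), the second condition in (12) holds with $\delta=1/3$. Moreover, **(13) holds for every $\rho<1$ and every $c_0>0$.** Indeed, for any $\alpha\in(0,1)$, its left side is at least
$$\big(1-e^{-\delta c_0P(s^\alpha)}\big)\,m(y\ge s^{\alpha-1})\sim(1-\alpha)^qP(s).$$

**Proof of Theorem 1.** Fix $0<\rho<\rho'<1$ and $\varepsilon\in(0,1)$ with $(1-\varepsilon)\rho\beta_*>\beta$.

*Short times.* By Lemmas 8 and 7(b), $u\le2e^{-c_1tP}$ on some interval $[0,T']$ with $T'\le1$. Choose $\alpha\in(0,1)$ and then $M>1$ such that
$$(1-\alpha)^{q+1}>\rho',\qquad2M^{-c_1\alpha^q/2}\le\alpha.$$
We claim that, for small $T_2\in(0,T']$,
$$u\le Me^{-\rho'tP(s)}\qquad(0\le t\le T_2). \tag{15}$$

At a contact point $tP(s)\ge\log M$, so $s$ is as large as we wish if $T_2$ is small. For $y\ge s^{\alpha-1}$, (9) gives $P(ys)\ge\frac12\alpha^qP(s)$. Therefore
$$u^-\le2e^{-c_1tP(ys)}\le\alpha$$
in that range, and
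$$\mathcal D\ge(1-\alpha)\,m(y\ge s^{\alpha-1})=\big((1-\alpha)^{q+1}+o(1)\big)P(s).$$
But Lemma 7(a) gives
$$\mathcal D\le\rho'P(s)+MP(P(s))=(\rho'+o(1))P(s).$$
This contradiction proves (15).

*Later times.* Apply Proposition 9 with $t_0=T_2$ and $a=\rho T_2$, so that $A(t)=\rho t$. Its hypotheses on $u$ follow from (3) and (15). Together with (14) and (15), it yields
$$u\le e^{-\varepsilon cs}+Me^{-(1-\varepsilon)\rho tP(s)}\qquad(t\ge0).$$
By (8), $(1-\varepsilon)\rho P(s)\ge\beta(\log\langle\xi\rangle)^q$ outside a fixed ball. Inside that ball, $u\le1\le Ce^{-\varepsilon cs}$. ∎

**Proof of the inequality in Theorem 2.** If $\tau(f_0)=0$, use Theorem 1.

Otherwise let $0<a<\tau(f_0)/\beta_*$ and $0<\rho<1$. By (8) and Lemmas 5 and 6, Proposition 9 applies with $t_0=0$. Since $\psi\sim A(t)P(s)$ as $s\to\infty$, we get $\tau(f_t)\ge\beta_*(a+\rho t)$. Let $a\uparrow\tau(f_0)/\beta_*$ and $\rho\uparrow1$. ∎

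**Remark (optimality of $P$ in Theorem 4).** Take the energy-conserving solution with $\hat f_0=\frac12+\frac12e^{-s}$. It is even by uniqueness [13]. Thus $\varphi$ is real and $1-\varphi\le C_0s$ for some $C_0\ge1$.

Let $U=\frac12e^{-2C_0tP(s)}$, so that initially $\varphi>U$. At a first point of equality in a closed ball, we would have $\xi\ne0$, $\varphi^+\ge\varphi$ and $\varphi^-\ge0$. Then (4) would give
$$\partial_t\varphi\ge-U\int(1-\varphi^-)\,dm\ge-C_0P(s)U>\partial_tU,$$
which is impossible. Hence $\hat f_t(\xi)>\frac12e^{-2C_0tP(|\xi|^2)}$ everywhere.

## 5. The backward estimate

In this section we assume (DY) and (T), and fix $T>0$. We may take $p\le1$.

**Lemma 10.** Let $n\ge2$ and $\int|v|^ndf_0<\infty$. Then
$$\int|v|^ndf_t\le(C_Tn)^n\int|v|^ndf_0\qquad(t\le T),$$
with $C_T$ independent of $n$.

*Proof.* We have $\omega\perp v-v_*$, so $|v-v_*|\,|\omega\cdot v|\le|v\wedge v_*|\le|v||v_*|$. Therefore
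$$|v'|^2=(1-y)|v|^2+y|v_*|^2+\sin\theta\,|v-v_*|\,\omega\cdot v\le\big(|v|+\sqrt y\,|v_*|\big)^2.$$

For $\lambda,R>0$ put
$$w(x)=\min\{(1+\lambda x)^n,\ 1+Rx^p\}.$$
Then $\log w$ is a weight, and $(w(x)-1)/x^p$ is nondecreasing. Hence
$$w(|v'|)-w(|v|)\le w(|v|)\big(w(\sqrt y\,|v_*|)-1\big)\le y^{p/2}w(|v|)\big(w(|v_*|)-1\big).$$

The function $w(|v|)$ is globally $p$-Hölder. It is admissible in (1) by truncation and mollification, with dominating function $Cy^{p/2}|v-v_*|^p$. So $E(t)=\int w(|v|)\,df_t$ is locally Lipschitz and satisfies, almost everywhere,
$$E'\le c_pE(E-1),\qquad c_p=\int y^{p/2}dm.$$
Equivalently, $(1-1/E)'\le c_p(1-1/E)$.

Put $N=(\int|v|^ndf_0)^{1/n}$. The inequalities of Gronwall and Minkowski give
$$1-1/E(t)\le e^{c_pT}\log E(0)\le e^{c_pT}n\lambda N.$$
Choose $\lambda=(2e^{c_pT}nN)^{-1}$, so that $E(t)\le2$. Letting $R\to\infty$ yields $\lambda^n\int|v|^ndf_t\le1$. ∎

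The next lemma shows that very grazing collisions are negligible even relative to the small size of $\varphi$.

**Lemma 11.** Fix $\alpha\in(0,1)$ and $\Lambda>0$. The following holds for large $s$, uniformly in $t\le T$ and in $Z\ge e^{-\Lambda(\log s)^q}$. If
$$u(t,\eta)\le Z\quad\text{whenever }|\eta|\le|\xi|\text{ and }|\eta-\xi|\le1,$$
then
$$\int_{y\le s^{-1-\alpha}}|\varphi^+\varphi^--\varphi|\,dm\le Z.$$

*Proof.* In this range $|\xi-\xi^+|=|\xi^-|\le s^{-\alpha/2}$. By (7),
$$\int_{y\le s^{-1-\alpha}}|\xi^-|^\ell\,dm\le s^{-\alpha\ell/2+o(1)}\qquad(\ell>0). \tag{16}$$
The function $\varphi(t,\cdot)$ is $p$-Hölder, uniformly for $t\le T$. Thus
$$|\varphi^+\varphi^--\varphi|\le|\varphi^+-\varphi|+CZ|\xi^-|^p,$$
and the last term integrates to $o(Z)$.

If $q<1$, then $Z\ge s^{-o(1)}$. In that case $|\varphi^+-\varphi|\le C|\xi^-|^p$ also integrates to $o(Z)$, and we are done.

Let $q\ge1$. By (16) with $\ell=1$, it suffices to prove
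$$|\nabla\varphi(t,\zeta)|\le s^{\alpha/4}Z\qquad\text{for }\zeta\in[\xi^+,\xi]. \tag{17}$$
Set
$$V=s^{\alpha/16},\qquad r=V^{-2},\qquad n=\big\lceil(2+20\Lambda/\alpha)(\log s)^{q-1}\big\rceil.$$
For $|v|>V$ we have $n\log|v|\le C(\log|v|)^q$, with $C$ independent of $s$. So (T) gives
$$\int|v|^ndf_0\le V^n+C'\le2V^n.$$
By Lemma 10 and $n^n\le e^nn!$,
$$\frac{r^n}{n!}\int|v|^ndf_t\le2(eC_T/V)^n\le s^{-\alpha n/20}\le Z. \tag{18}$$

Let $\mathbf e$ be a unit vector with $\mathbf e\cdot\zeta\le-|\zeta|/2$. For $0\le x\le r$, the point $\zeta+x\mathbf e$ has norm at most $|\zeta|\le|\xi|$ and lies within distance $1$ of $\xi$. Hence $g(x)=\varphi(t,\zeta+x\mathbf e)$ satisfies $|g|\le Z$ on $[0,r]$.

By (18), the Taylor polynomial of $g$ at $0$ of degree $n-1$ is bounded by $2Z$ on $[0,r]$. Markov's inequality states that $\sup|\Pi'|\le2n^2r^{-1}\sup|\Pi|$ on $[0,r]$ for polynomials $\Pi$ of degree at most $n$. It gives
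$$|\mathbf e\cdot\nabla\varphi(t,\zeta)|=|g'(0)|\le4n^2s^{\alpha/8}Z.$$
The admissible $\mathbf e$ fill a spherical cap of fixed aperture. So $|\nabla\varphi(t,\zeta)|\le C_dn^2s^{\alpha/8}Z$, which implies (17). ∎

### Proof of equality in Theorem 2

Suppose that $\tau(f_T)>\tau(f_0)+\beta_*T$. Choose $a>\tau(f_0)/\beta_*$ and $\rho\in(1,\frac32)$ with $\tau(f_T)>\beta_*(a+\rho T)$. Then
$$u(T,\xi)\le e^{-(a+\rho T)P(s)}\quad\text{for large }s. \tag{19}$$
By Theorem 1 there is $M_0$ with
$$u(t,\xi)\le M_0e^{-\frac45tP(s)}\qquad(t\le T,\ \xi\in\mathbb R^d). \tag{20}$$
We shall prove that $\tau(f_0)\ge\beta_*a$, which is a contradiction.

**The barrier.** Fix $\alpha\in(0,1)$ with
$$2(1+\alpha)^q-(1-\alpha)^q<\rho, \tag{21}$$
and put $\gamma=\alpha^q/2$ and $K=2M_0/\gamma$. For a large parameter $S\ge1$ define $U=e^{-\psi}$, where now
$$\psi(t,s)=\rho tP(s)+aP(s/S)-\chi(s)-Ke^{-\gamma tP(s)},$$
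$$\chi(s)=(a+\rho T)P(S)\,(2-s/S)_+.$$
All constants below are independent of $S$. The symbol $o(1)$ refers to $S\to\infty$, uniformly in $s\ge S$ and $t\le T$.

For $s\le S$ we have $\psi<0$, so $u<U$. For $t=T$ and $s\ge S$, (19) gives $u<U$ when $S$ is large. We claim that $u\le U$ on $[0,T]\times\mathbb R^d$.

Otherwise there is a backward contact point $(t,\xi)$ with $s\ge S$. At this point
$$\frac{|\partial_t\varphi|}{u}\ge\partial_t\psi=\big(\rho+2M_0e^{-\gamma tP(s)}\big)P(s). \tag{22}$$

We first record that
$$|\psi(t,s)-\psi(t,(1-z)s)|\le CzP(s)\qquad(0\le z\le\tfrac12). \tag{23}$$
For the three terms other than $\chi$, this follows from (6). The increment of $\chi$ vanishes unless $s<4S$, and then it is at most $4(a+\rho T)zP(S)$.

We now bound $u^{-1}\int|\varphi^+\varphi^--\varphi|\,dm$, splitting the angles into four ranges.

**Range I: $y\le s^{-1-\alpha}$.** By (23), $u(t,\eta)\le2U(t,\xi)$ whenever $|\eta|\le|\xi|$ and $|\eta-\xi|\le1$. Also $U\ge e^{-(a+\rho T)P(s)}$. Lemma 11 therefore applies with $Z=2U(t,\xi)$ and with $\Lambda$ independent of $S$. This range contributes at most $2$.

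In the other ranges we use $|\varphi^+\varphi^--\varphi|/u\le1+X$. The term $1$ contributes in total
$$m(y>s^{-1-\alpha})=\big((1+\alpha)^q+o(1)\big)P(s).$$
It remains to integrate $X$. For $y\le P(s)^{-2}$, (23) gives $X\le(1+o(1))u^-$.

**Range II: $s^{-1-\alpha}<y\le s^{-1+\alpha}$.** Here $X\le1+o(1)$. By (9), the contribution is at most
$$\big((1+\alpha)^q-(1-\alpha)^q+o(1)\big)P(s).$$

**Range III: $s^{-1+\alpha}<y\le P(s)^{-2}$.** By (20) and (9),
$$X\le2M_0e^{-\frac45tP(s^\alpha)}\le2M_0e^{-\gamma tP(s)}.$$
The range has measure at most $P(s)$. It contributes at most $2M_0e^{-\gamma tP(s)}P(s)$.

**Range IV: $y>P(s)^{-2}$.** This range has measure at most $P(P(s)^2)=o(P(s))$. We show that $X$ is bounded on it.

Put $C_1=\max\{M_0e^{aP(2)},e^K\}$. For every $\eta$ with $s'=|\eta|^2\le s$,
$$u(t,\eta)\le C_1\exp\big(-\tfrac45tP(s')-aP(s'/S)\big). \tag{24}$$
For $s'\le2S$ this follows from (20). For $s'>2S$ it follows from $u\le U$ and $\chi(s')=0$.

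By (8), uniformly in this range,
$$P((1-y)s)\ge P(ys)\ge P\big(s/P(s)^2\big)=(1-o(1))P(s).$$
Since $\rho<\frac32<\frac85$, (24) and the subadditivity of $P$ give
$$u^+u^-\le C_1^2e^{-\rho tP(s)-aP(s/S)}\le C_1^2U(t,\xi).$$
Thus $X\le C_1^2$, and the contribution is $o(P(s))$.

**Conclusion.** Adding the contributions in (4), we obtain
$$\frac{|\partial_t\varphi|}{u}\le\Big(2(1+\alpha)^q-(1-\alpha)^q+o(1)+2M_0e^{-\gamma tP(s)}\Big)P(s).$$
By (21), this contradicts (22) when $S$ is large.

Hence $u\le U$ for such an $S$. At $t=0$ this gives
$$u(0,\xi)\le e^{K-aP(s/S)}\qquad(s\ge2S).$$
By (8), $\tau(f_0)\ge\beta_*a$. This is the required contradiction, and Theorem 2 is proved. ∎

## 6. Proof of Corollary 3

(a) On $[0,T]$, the Gaussian term in Theorem 1 is bounded by a constant times the other term. This proves the pointwise bound. Applying it with some $\beta'\in(\beta,\beta_*)$ gives the $L^2$ assertion, because $q>1$.

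(b) Since $q>1$, a positive index implies $H^\infty$ regularity. So $\tau(f_0)=0$, and Theorem 2 gives $\tau(f_t)=\beta_*t$. This excludes the pointwise bound for $\beta>\beta_*$.

Suppose that the $L^2$ assertion held at some $t>0$. Then
$$\|\hat f_t\|_{L^2(B(\xi,1))}\le e^{-(\beta t-o(1))(\log|\xi|)^q}.$$
By Lemma 10, all derivatives of $\hat f_t$ are bounded. The Gagliardo–Nirenberg inequality on a unit ball therefore gives
$$|\hat f_t(\xi)|\le C_\varepsilon\|\hat f_t\|_{L^2(B(\xi,1))}^{1-\varepsilon}$$
for every $\varepsilon\in(0,1)$. Hence $\tau(f_t)\ge\beta t>\beta_*t$, a contradiction.

(c) By Hölder continuity, $|\hat f_t|\ge\frac12u(t,\xi)$ on a ball of radius $c\,u(t,\xi)^{1/p}\le1$ around $\xi$. If $f_t\in H^\infty$, it follows that $u(t,\cdot)$ decays faster than every power. Since $q\le1$, this means $\tau(f_t)=\infty$, contrary to Theorem 2. ∎

## References

[1] J.-M. Barbaroux, D. Hundertmark, T. Ried, S. Vugalter, *Strong smoothing for the non-cutoff homogeneous Boltzmann equation for Maxwellian molecules with Debye–Yukawa type interaction*, arXiv:1512.05134.

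[2] J.-M. Barbaroux, D. Hundertmark, T. Ried, S. Vugalter, *Gevrey smoothing for weak solutions of the fully nonlinear homogeneous Boltzmann and Kac equations without cutoff for Maxwellian molecules*, arXiv:1509.01444.

[3] Y. Morimoto, S. Ukai, C.-J. Xu, T. Yang, *Regularity of solutions to the spatially homogeneous Boltzmann equation without angular cutoff*, Discrete Contin. Dyn. Syst. 24 (2009), 187–212.

[4] H.-G. Li, *Cauchy problem to the homogeneous Boltzmann equation with Debye–Yukawa potential for measure initial datum*, arXiv:1610.03707.

[5] Y. Tu, S. Wang, *On the Villani conjecture for measure-valued solutions to the homogeneous Boltzmann equation with Debye–Yukawa potential*, arXiv:2611.39104.

[6] L. Glangetas, H.-G. Li, *Sharp regularity and Cauchy problem of the spatially homogeneous Boltzmann equation with Debye–Yukawa potential*, arXiv:1512.06665; *Shubin regularity for the radially symmetric spatially homogeneous Boltzmann equation with Debye–Yukawa potential*, arXiv:1604.07676.

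[7] Y. Morimoto, T. Yang, *Smoothing effect of the homogeneous Boltzmann equation with measure valued initial datum*, Ann. Inst. H. Poincaré Anal. Non Linéaire 32 (2015), 429–442.

[8] T.-F. Zhang, Z. Yin, *Gevrey smoothing effect for solutions of the non-cutoff Boltzmann equation in Maxwellian molecules case*, arXiv:1312.6031.

[9] A. V. Bobylev, *The theory of the nonlinear spatially uniform Boltzmann equation for Maxwell molecules*, Soviet Sci. Rev. C 7 (1988), 111–233.

[10] A. V. Bobylev, C. Cercignani, I. M. Gamba, *On the self-similar asymptotics for generalized nonlinear kinetic Maxwell models*, Comm. Math. Phys. 291 (2009), 599–644.

[11] L. Desvillettes, G. Furioli, E. Terraneo, *Propagation of Gevrey regularity for solutions of the Boltzmann equation for Maxwellian molecules*, Trans. Amer. Math. Soc. 361 (2009), 1731–1747.

[12] R. Alexandre, L. Desvillettes, C. Villani, B. Wennberg, *Entropy dissipation and long-range interactions*, Arch. Ration. Mech. Anal. 152 (2000), 327–355.

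[13] G. Toscani, C. Villani, *Probability metrics and uniqueness of the solution to the Boltzmann equation for a Maxwell gas*, J. Stat. Phys. 94 (1999), 619–637.
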